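\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}

\begin{document}

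\title[D\'ecalage, Gauges, and Mazur's Theorem]{D\'ecalage, Gauges, and Mazur's Theorem for Mixed Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodd's generalization of Mazur's theorem, in each of its three forms: for complexes of gauges on a smooth formal scheme, for mixed Hodge modules of geometric origin, and for the intersection, ordinary, and compactly supported cohomology of a quasiprojective variety. Each gauge in the conclusion records the divisibility by $p$ of a single map from a $\D$-module to its Frobenius pullback. We push this map forward directly, using the usual de Rham complex and the Frobenius lift on projective space. No general theory of operations on gauges is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and put $W=W(k)$. Consider a smooth proper $k$-variety whose crystalline cohomology $H$ is torsion-free and whose Hodge to de Rham spectral sequence degenerates. Mazur's theorem (\cite{Ma}, \cite[8.26]{BO}) recovers the Hodge filtration from the Frobenius $\Phi$: its $r$th step is the image of $\Phi^{-1}(p^{r}H)$ in $H/p$. Dodd \cite{Do} has extended this to mixed Hodge modules. Our aim is to prove his extension by an argument about as elementary as the classical one.

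The statements use the gauges of Ekedahl \cite{Ek} and Fontaine--Jannsen \cite{FJ}. These are graded modules $N=\bigoplus N^{i}$ over $D(W)=W[f,v]/(fv-p)$, where $\deg f=1$ and $\deg v=-1$. One writes $N^{\infty}=N/(f-1)$ and $N^{-\infty}=N/(v-1)$; these are the colimits of the $N^{i}$ along $f$ and $v$. On a smooth formal $W$-scheme $\fX$, Dodd replaces $D(W)$ by
\[
\hD_{\fX}^{(0,1)}=\bigoplus_{i\in\mathbb{Z}}\{\Theta\in\hD_{\fX}^{(1)}\mid p^{i}\Theta\in\hD_{\fX}^{(0)}\},
\]
where $\hD_{\fX}^{(m)}$ is Berthelot's ring of level $m$, $f$ is the inclusion, and $v$ is multiplication by $p$. A \emph{gauge on $\fX$} is a graded module over this ring.

\begin{defn}
A gauge $N$ is \emph{standard} when $N^{\pm\infty}$ have no $p$-torsion, the maps $f_{\infty}:N^{i}\to N^{\infty}$ are injective, and, for some $j_{0}$ and all $i$,
\[
f_{\infty}(N^{i+j_{0}})=\{m\in N^{\infty}\mid p^{i}m\in f_{\infty}(N^{j_{0}})\}.
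\]
The images of the $N^{i}$ in $N^{\infty}/p$ form its \emph{Hodge filtration}. An \emph{$F^{-1}$-structure} is an isomorphism from the Frobenius pullback $F^{*}N^{-\infty}$ to the $p$-adic completion of $N^{\infty}$; for complexes one takes the derived completion.
\end{defn}

The first form of the theorem is \cite[Theorem 1.7]{Do}.

\begin{thm}\label{thm:A}
Let $\cM$ be a bounded complex of gauges on $\fX$, with coherent cohomology, which admits an $F^{-1}$-structure. Assume, for every $n$, that $\cH^{n}(\cM)^{-\infty}$ has no $p$-torsion and that $\cH^{n}((\cM\otimes_{W}^{L}k)\otimes_{D(k)}^{L}k[f])$ has no $f$-torsion, where $D(k)=D(W)/p$. Then every $\cH^{n}(\cM)$ is standard.
\end{thm}

Now we turn to Hodge modules. Let $A+B$ be a reduced simple normal crossings divisor on a smooth complex variety $X$. Extend the constant Hodge module on its complement by zero across $B$, and then by the full direct image across $A$; call the result $M(A,B)$. Thus $M(A,0)=j_{\star}\cO$ and $M(0,B)=j_{!}\cO$.

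Starting from a natural map $M(A,B)\to M(A',B)$ with $A\le A'$, apply finitely many functors $\cH^{n}\int_{\varphi}$, for proper maps $\varphi$ of smooth varieties. Then take the kernel, cokernel, or image, and apply finitely many more such functors. We say that the outcome is \emph{of geometric origin}. This class contains the Hodge modules of \cite[Corollaries 9.4 and 9.5]{Do}.

\begin{thm}\label{thm:B}
Let $M_{\bC}$ be a mixed Hodge module of geometric origin on $Y_{\bC}$. Its filtered $\D$-module has a flat model $(M_{R},\Fil)$, over a finitely generated ring $R\subset\bC$, with the following property. For every map $R\to W(k)$ there is a coherent standard gauge $N$, with an $F^{-1}$-structure, such that $N^{-\infty}$ is the $p$-adic completion of $M_{R}\otimes_{R}W(k)$, and such that the Hodge filtration of $N^{\infty}/p=F^{*}(M_{R}\otimes_{R}k)$ is the Frobenius pullback of $\Fil$.
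\end{thm}

Taking $Y$ to be a point will give \cite[Theorem 1.8]{Do}:

\begin{thm}\label{thm:C}
Let $X_{R}$ be a quasiprojective variety, possibly singular, over a finitely generated ring $R\subset\bC$. After localizing $R$, there is a filtered complex of $R$-modules, with cohomology $H_{R}^{n}$, whose base change to $\bC$ computes $IH^{\cdot}(X_{\bC})$ with its Hodge filtration. For every $R\to W(k)$ and every $n$ there is a standard gauge $N$ with
\[
N^{-\infty}\cong H_{R}^{n}\otimes_{R}W(k),\qquad N^{\infty}\cong F^{*}(H_{R}^{n}\otimes_{R}W(k)),
\]
whose Hodge filtration is the Frobenius pullback of that of $H_{R}^{n}\otimes_{R}k$. The same is true of ordinary cohomology and of cohomology with compact support.
\end{thm}

Here is the idea. A map $\psi:\hM\to F^{*}\hM[1/p]$, which plays the role of $\Phi^{-1}$, defines a filtration $\psi^{-1}(p^{i}F^{*}\hM)$ whose Rees module is automatically standard. What must be shown is that this filtration is finitely generated and that it recovers $\Fil$. For normal crossings divisors and closed immersions, this is one computation on the affine line. For the projection $\bP^{m}\times Y\to Y$, we apply $\psi$ to the de Rham complex and use the Cartier isomorphism. A single short lemma passes from complexes to their cohomology, and the same lemma proves Theorem \ref{thm:A}.

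The proof in \cite{Do}, which is the only earlier one I know, first constructs pullback, tensor product, push-forward and duality for gauges. It relies on derived completion of graded sheaves, on a filtered version of Frobenius descent and its compatibility with push-forward, and on the Azumaya property of a Rees algebra. We neither use nor reprove that formalism, and we quote no result of \cite{Do}. The input from characteristic zero is, as there, resolution of singularities and Saito's theory. Also as there, no comparison with rigid cohomology is proved.

Several ideas are borrowed. The use of Deligne's d\'ecalage \cite{De} to prove Mazur's theorem comes from Berthelot--Ogus \cite[\S8]{BO}, and Ogus \cite{Og} extended it to coefficients in locally free $F$-crystals and $F$-spans. That is the work closest to Section \ref{sec:push}. Our coefficients are not coherent over $\cO$, so a finiteness argument must be added. From \cite{Do} we take the noetherianity argument in Lemma \ref{lem:ring}, the device $T=vT$ in Lemma \ref{lem:key}, the Frobenius structure on $j_{\star}\cO$, the spreading out, and the description of the intersection complex as an image. Lazda \cite{Lz} has recently computed the cohomology of Dodd's gauges over local fields by explicit complexes, but does not treat gauges of geometric origin.

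\subsection{Plan of the Paper}

Section \ref{sec:prelim} collects classical facts. In Section \ref{sec:gauges} we prove Theorem \ref{thm:A}, introduce the maps $\psi$, and compute the basic examples. Section \ref{sec:push} treats push-forward. Theorems \ref{thm:B} and \ref{thm:C} are deduced in Section \ref{sec:app}.

\subsection{Notations and Conventions}

Schemes and formal schemes are quasi-compact. We write $\D_{X}$ for the differential operators of level zero, and use left modules. For a sheaf or complex $M$ over $W$, we write $\hM$ for its $p$-adic completion and $\overline{M}$ for $M/p$. Hodge filtrations are increasing, so over a point $\Fil_{-r}$ is the usual $r$th step. From Subsection \ref{sub:maps} onward $p$ is odd; this costs nothing, since we may invert $2$ in $R$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtered Push-Forward}

Let $R$ be $W$ or a finitely generated subring of $\bC$. A \emph{filtered module} on a smooth $R$-scheme $X$ will mean a coherent $\D_{X}$-module $M$, with a good filtration, such that $\gr M$ is flat over $R$.

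The filtered push-forward \cite{La} is compatible with composition, and is given by two formulas. For a closed immersion $\iota$, cut out by coordinates $t_{1},\dots,t_{c}$,
\[
\int_{\iota}M=\bigoplus_{J}\partial_{t}^{J}M,\qquad\Fil_{i}\int_{\iota}M=\bigoplus_{J}\partial_{t}^{J}\Fil_{i-|J|-c}M.
\]
For a projection $\pi:P\times Y\to Y$, write $\Omega^{q}$ for the relative forms and $\DR(M)=\Omega^{\cdot}\otimes M$. Then
\[
\int_{\pi}M=R\pi_{*}\DR(M)[\dim P],\qquad\Fil_{i}\DR(M)^{q}=\Omega^{q}\otimes\Fil_{i+q}M.
\]

By means of its graph, a proper map $X\to Y$ factors into these two types whenever $X$ is immersed in $P$. For quasiprojective $X$, which is all that Theorem \ref{thm:C} requires, we take $P=\bP^{m}$. In general, every smooth complex variety is a closed subvariety of a smooth toric prevariety $P$ with affine diagonal \cite[Theorem 1]{Ha}. The letter $P$ will always denote one of these spaces. It is defined over $\mathbb{Z}$, its cohomology is computed by a finite affine cover, and the $p$th power map on monomials gives a global Frobenius lift $F_{P}$.

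Let $K$ be either a two-term complex of filtered modules on $Y$, or $\int_{\pi}M$ with the support of $M$ proper over $Y$. It is \emph{strict} if all the maps $\cH^{n}(\Fil_{i}K)\to\cH^{n}(K)$ are injective. We call it \emph{admissible} if, in addition, each $\cH^{n}(K)$ is a filtered module in the above sense. Then $K$ and $\Fil_{i}K$ are locally represented by bounded complexes of $R$-flat modules with $R$-flat cohomology. Hence their cohomology commutes with every base change, and with $p$-adic completion.

\begin{lem}\label{lem:spread}
If $R\subset\bC$ and $K_{\bC}$ is strict, then $K$ is admissible after localizing $R$.
\end{lem}

\begin{proof}
The sheaves $\cH^{n}(\gr K)$ are coherent on $T^{*}Y$. For a two-term complex this is clear. For $\int_{\pi}M$, note that $\gr\DR(M)$ is the Koszul complex of the vector fields of $P$ acting on $\gr M$. Its cohomology sheaves are killed by these fields, so they are coherent on $P\times T^{*}Y$, with support proper over $T^{*}Y$.

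The kernel and cokernel of $\bigoplus_{i}\cH^{n}(\Fil_{i-1}K)\to\bigoplus_{i}\cH^{n}(\Fil_{i}K)$ are a quotient of $\cH^{n-1}(\gr K)$ and a submodule of $\cH^{n}(\gr K)$, so they are coherent too. The kernel vanishes over $\bC$, and hence after localizing $R$. The cokernel is then $\gr\cH^{n}(K)$, and generic flatness applies to it.
\end{proof}

\subsection{Frobenius Pullback and D\'ecalage}

Let $E$ be a coherent $\hD_{\fX}^{(0)}$-module. Its Frobenius pullback $F^{*}E$ is a $\hD_{\fX}^{(1)}$-module, given locally by pullback along a Frobenius lift, which is finite and flat \cite[\S2.2]{Be2}. For odd $p$, two lifts are compared by Taylor's formula
\begin{equation}\label{eq:taylor}
F'^{*}E\xrightarrow{\sim}F^{*}E,\qquad1\otimes m\mapsto\sum_{I}\frac{(F'(x)-F(x))^{I}}{I!}\otimes\partial^{I}m.
\end{equation}
The functor $F^{*}$ commutes canonically with derived pullback \cite[\S3.2]{Be2}; for compatible lifts this is the evident isomorphism of $\cO$-modules.

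On $P\times Y$ we use lifts $F=F_{P}\times F_{Y}$, and write $F_{Y}^{*}$ for extension of scalars along $F_{Y}$. For a quasicoherent sheaf $E$ on the special fibre, the canonical connection on $F^{*}E$ has the Cartier isomorphism
\begin{equation}\label{eq:cartier}
F_{Y}^{*}(\Omega^{q}\otimes E)\xrightarrow{\sim}\cH^{q}(\DR(F^{*}E)),
\end{equation}
induced by $p^{-q}F^{*}$ on forms. For $E=\cO$ this is \cite[7.2]{Ka}. The general case follows by tensoring with $E$, since the terms and the cohomology sheaves of $\DR(\cO)$ are locally free on the Frobenius twist.

Finally, let $C$ be a complex in nonnegative degrees on which an element $t$ acts injectively. Put $(\eta_{t}C)^{q}=\{x\in t^{q}C^{q}\mid dx\in t^{q+1}C^{q+1}\}$. The following is well known (cf. \cite[6.12]{BMS}).

\begin{lem}\label{lem:eta}
Give $\cH^{\cdot}(C/t)$ the Bockstein differential. Then $\beta(t^{q}x)=[x]$ defines a surjective quasi-isomorphism $\beta:(\eta_{t}C)/t\to\cH^{\cdot}(C/t)$.
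\end{lem}

\begin{proof}
Divide by $t^{q}$ in degree $q$, so that $\eta_{t}C=\{x\mid dx\in tC\}$ with differential $d/t$. Then $\beta$ is visibly a surjective chain map, and its kernel consists of the classes of the elements $dy+tz$. If such a class is a cycle, then $dz\in tC$, so $z\in\eta_{t}C$. The class is therefore that of $dy=(d/t)(ty)$, and $ty$ lies in the kernel of $\beta$.
\end{proof}

\section{Gauges Over $\hD_{\fX}^{(0,1)}$}\label{sec:gauges}

\subsection{The Algebra}

Let $\cJ=\hD_{\fX}^{(0)}\cap p\hD_{\fX}^{(1)}$. This is a two-sided ideal of $\hD_{\fX}^{(0)}$; we put $\cJ^{i}=\hD_{\fX}^{(0)}$ for $i\le0$.

\begin{lem}\label{lem:ring}
We have $\hD_{\fX}^{(0,1)}=\bigoplus_{i}\cJ^{i}v^{-i}\subset\hD_{\fX}^{(0)}[v^{\pm1}]$, with $f=pv^{-1}$. On an affine open with coordinates, its ring of sections is noetherian. It is generated over $\hD^{(0)}[f,v]$ by the commuting elements $\xi_{j}=\partial_{j}^{p}v^{-1}$, which are central modulo $f$.
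\end{lem}

\begin{proof}
Send $\Theta$ in degree $i$ to $p^{i}\Theta v^{-i}$. Sections of $\hD^{(0)}$ and of $\hD^{(1)}$ are uniquely convergent series in the $\partial^{I+pJ}$ and the $p^{-|J|}\partial^{I+pJ}$ respectively, where the entries of $I$ lie in $[0,p)$. So for $i\ge0$ the left ideal $\hD^{(0)}\cap p^{i}\hD^{(1)}$ is generated by the $p^{a}\partial^{pJ}$ with $a+|J|=i$. It therefore equals $\cJ^{i}$, and the generators are as stated.

Since $\partial_{j}^{p}$ is central modulo $p$, we have $[\xi_{j},\hD^{(0)}]\subset f\hD^{(0)}$. Filter by degree in the $\xi_{j}$. The associated graded ring is a quotient of a polynomial ring over $\hD^{(0)}$, which is noetherian \cite[\S3.2]{Be1}.
\end{proof}

On such an open, coherent $\hD^{(0)}$-modules are equivalent to finitely generated modules \cite[\S3.3]{Be1}. Applying this in each degree, a gauge is coherent exactly when its graded pieces are coherent over $\hD^{(0)}$ and its sections on such opens are finitely generated. In a coherent gauge, $v$ is bijective in sufficiently negative degrees, since this is so for $\hD^{(0,1)}$. Moreover the chain $\ker(v^{r})$ is stationary, by noetherianity.

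\subsection{Standard Gauges, Mazur's Theorem}

Let $E$ and $E'$ be $W$-modules, or sheaves of them, without $p$-torsion. To a linear map $\psi:E\to E'[1/p]$ we attach
\[
N^{i}=\psi^{-1}(p^{i}E'),\qquad N(\psi)=\bigoplus_{i}N^{i}v^{-i}\subset E[v^{\pm1}],\qquad f=pv^{-1}.
\]
Then $N(\psi)^{-\infty}=E$, and
\begin{equation}\label{eq:standard}
N(\psi)^{\infty}=\{m\in E[1/p]\mid\psi(m)\in E'\},\qquad f_{\infty}(N^{i})=p^{-i}N^{i}=N(\psi)^{\infty}\cap p^{-i}E.
\end{equation}
Consequently $N(\psi)$ is standard as soon as $N^{j_{0}}=E$ for some $j_{0}$.

The next lemma recognizes gauges of this form. Let $G$ be a complex of graded $D(W)$-modules, or of sheaves of them, and let $\lambda:G^{\infty}\to L$ be a map in the derived category over $W$. Write $G/v$ and $L/p$ for the cones of $v$ and $p$. Since $v$ acts as $p$ on $G^{\infty}$, we obtain maps $(G/v)^{i}\to L/p$ from the graded pieces of $G/v$.

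\begin{lem}\label{lem:key}
Fix $n$ and put $H=\cH^{n}(G)$. Suppose that

a) $H^{-\infty}$ and $\cH^{n}(L)$ have no $p$-torsion;

b) each map $\cH^{n}(G/v)^{i}\to\cH^{n}(L/p)$ is injective;

c) the chain $\ker(v^{r})\subset H$ is stationary.

\noindent Then $H=N(\psi)$, where $\psi:H^{-\infty}\to\cH^{n}(L)[1/p]$ is given on $H^{i}$ by $p^{i}\lambda f_{\infty}$.
\end{lem}

\begin{proof}
As $H/vH$ embeds in $\cH^{n}(G/v)$, condition b) gives, for homogeneous $x\in H$,
\begin{equation}\label{eq:divide}
\lambda f_{\infty}(x)\in p\cH^{n}(L)\quad\Longrightarrow\quad x\in vH.
\end{equation}
Let $T\subset H$ be the $v$-power torsion. Since $p=fv$, it is $p$-power torsion, so $\lambda f_{\infty}(T)=0$ by a). Hence $T\subset vH$, which means $T=vT$. By c), $T=0$.

Thus the $H^{i}$ form an exhaustive decreasing filtration of $H^{-\infty}$, and $\psi(H^{i})\subset p^{i}\cH^{n}(L)$. Conversely, suppose $\psi(x)\in p^{i}\cH^{n}(L)$ and $x\in H^{j}$ with $j<i$. Then \eqref{eq:divide} gives $x\in H^{j+1}$, and by induction $x\in H^{i}$.
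\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $G=\cM$, and let $\lambda:\cM^{\infty}\to L\cong F^{*}\cM^{-\infty}$ be the completion map, which is an isomorphism modulo $p$. Condition a) holds because $F$ is flat, and c) holds by coherence.

The element $v$ is a nonzerodivisor of $D(W)$ with quotient $k[f]$, so
\[
(\cM\otimes_{W}^{L}k)\otimes_{D(k)}^{L}k[f]=\cM/v.
\]
The colimit of the $\cH^{n}(\cM/v)^{i}$ along $f$ is $\cH^{n}(\cM^{\infty}/p)=\cH^{n}(L/p)$. So b) is exactly the absence of $f$-torsion. Therefore $\cH^{n}(\cM)=N(\psi)$. As $v$ is bijective in sufficiently negative degrees, this gauge is standard.
\end{proof}

\begin{rem}
On $N=N(\psi)$ the elements $p$, $f$ and $v$ act injectively, and $fN\cap vN=pN$. So the cohomology of $\cM$ commutes with reduction modulo each of these elements, $N/v$ has no $f$-torsion, and $N/f$ has no $v$-torsion. These are the supplementary conclusions stated in \cite[\S4]{Do}.
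\end{rem}

\subsection{Mazur Maps}\label{sub:maps}

Let $M$ be a filtered module on a smooth $W$-scheme $X$, and let $\psi:\hM\to F^{*}\hM[1/p]$ be $\hD^{(0)}$-linear. Put $N^{i}=\psi^{-1}(p^{i}F^{*}\hM)$. Since $\cJ\subset p\hD^{(1)}$, we have $\cJ N^{i}\subset N^{i+1}$, so $N(\psi)$ is a gauge on $\fX$.

As $\hM$ is coherent, $N^{j_{0}}=\hM$ for some $j_{0}$. For $i\ge j_{0}$, the sheaf $N^{i}$ is the preimage in $\hM$ of the kernel of a map of quasicoherent sheaves, namely $p^{-j_{0}}\psi$ modulo $p^{i-j_{0}}$. Hence each $N^{i}$ is coherent over $\hD^{(0)}$ and open in $\hM$, and its formation commutes with \'etale pullback. In particular, the following conditions are \'etale local.

\begin{defn}
We call $\psi$ a \emph{Mazur map} if

(M1) for all $i$, the injection $p^{-i}\psi:N^{i}/N^{i+1}\to F^{*}\overline{M}$ has image $F^{*}\Fil_{i}\overline{M}$;

(M2) $N^{i+1}=\cJ N^{i}$ for $i\gg0$; equivalently, $N(\psi)$ is coherent.
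\end{defn}

\begin{lem}\label{lem:gauge}
If $\psi$ is a Mazur map, then $N=N(\psi)$ is a coherent standard gauge with an $F^{-1}$-structure. We have $N^{-\infty}=\hM$, and the Hodge filtration is $F^{*}\Fil$.
\end{lem}

\begin{proof}
By \eqref{eq:standard}, $N$ is standard and $\psi:N^{\infty}\to F^{*}\hM$ is injective modulo $p$. By (M1) it carries the Hodge filtration onto $F^{*}\Fil$, so it is also surjective modulo $p$. Both sheaves are torsion-free, so $\psi$ is an isomorphism on completions. It is $\hD^{(1)}$-linear by continuity.
\end{proof}

Thus Theorem \ref{thm:B} comes down to constructing Mazur maps.

\begin{prop}\label{prop:ker}
Let $K=[M_{1}\to M_{2}]$ be admissible, and suppose its differential commutes with Mazur maps $\psi_{1}$ and $\psi_{2}$. Then the induced maps on its kernel and cokernel are Mazur maps.
\end{prop}

\begin{proof}
Take $G=[N(\psi_{1})\to N(\psi_{2})]$ and $L=F^{*}\widehat{K}$, with $\lambda$ given by the $\psi_{j}$. By (M1), the map $(G/v)^{i}\to L/p$ is $F^{*}$ of $\Fil_{i}\overline{K}\to\overline{K}$. So admissibility gives a) and b) of Lemma \ref{lem:key}. The gauges $\cH^{n}(G)$ are coherent, which gives c). Hence $\cH^{n}(G)=N(\psi)$ for the induced map $\psi$, and (M2) holds. Finally $v$ is injective on every $\cH^{n}(G)$, so
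\[
(\cH^{n}(G)/v)^{i}=\cH^{n}(G/v)^{i}=F^{*}\Fil_{i}\cH^{n}(\overline{K}).
\]
This is (M1).
\end{proof}

\subsection{Examples of Gauges}

\begin{example}\label{ex:line}
On the affine line, take $F(t)=t^{p}$. For $\epsilon\in\{0,1\}$, let $E_{\epsilon}=\D/\D(t\partial+\epsilon)$, with generator $e$ and with $\Fil_{j}E_{\epsilon}=(\Fil_{j}\D)e$. A $W$-basis of $E_{\epsilon}$ is given by the $t^{n}e$ with $n\ge0$ and the $\partial^{n}e$ with $n\ge1$. A basis of $F^{*}E_{\epsilon}$ is given by the $t^{n}\otimes e$ with $n\ge0$ and the $t^{r}\otimes\partial^{j}e$ with $0\le r<p$ and $j\ge1$. For $j\ge0$ the chain rule gives
\begin{align*}
\partial(t^{r}\otimes\partial^{j}e) & =(r-p(j+\epsilon))\,t^{r-1}\otimes\partial^{j}e\qquad(0<r<p),\\
\partial(1\otimes\partial^{j}e) & =p\,t^{p-1}\otimes\partial^{j+1}e.
\end{align*}
The element $t^{\epsilon(p-1)}\otimes e$ is killed by $t\partial+\epsilon$, so we may define a $\D$-linear map by
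\[
\psi(e)=t^{\epsilon(p-1)}\otimes e.
\]
Apply powers of $t$ and of $\partial$ to this equation. The coefficient in the first formula is a unit, and the second contributes one factor of $p$ each time $j$ increases. We obtain a bijection $b\mapsto b'$ between the two bases, and integers $w(b)\ge0$, such that

1) $\psi(b)$ is a unit multiple of $p^{w(b)}b'$;

2) $F^{*}\Fil_{j}$ is spanned by the $b'$ with $w(b)\le j$;

3) if $w(b)\ge2$, then $b=\partial^{p}b_{1}$ for a basis element $b_{1}$ with $w(b_{1})=w(b)-1$.

\noindent The same holds for the submodule $\cO\subset E_{1}$ spanned by the $t^{n}e$ with $n\ge1$, and for the submodule $\delta\subset E_{0}$ spanned by the $\partial^{n}e$ with $n\ge1$. The latter is the filtered push-forward of $W$ from the origin, and $\psi(\partial e)=p\,t^{p-1}\otimes\partial e$.
\end{example}

\begin{lem}\label{lem:product}
Let $\psi$ be a Mazur map on $M$, and let $(E,\psi_{E})$ be one of the four modules above. Then $\psi\boxtimes\psi_{E}$ is a Mazur map on $M\boxtimes E$, with the product filtration.
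\end{lem}

\begin{proof}
We may take $X$ affine. A section of the completion of $M\boxtimes E$ is a series $\sum m_{b}\otimes b$ with $m_{b}\to0$. By 1), it lies in the $i$th step $\widetilde{N}^{i}$ of the divisibility filtration if and only if $m_{b}\in N^{i-w(b)}$ for all $b$. The image in (M1) is therefore $\bigoplus_{b}F^{*}\Fil_{i-w(b)}\overline{M}\otimes b'$, which is the required one by 2).

For large $i$, each $N^{i+1-w(b)}\otimes b$ lies in $\cJ\widetilde{N}^{i}$. This follows from (M2) for $M$ when $w(b)\le1$, and from 3) otherwise. Since $\cJ\widetilde{N}^{i}$ is open, it contains all of $\widetilde{N}^{i+1}$.
\end{proof}

Now let $A+B$ be a relative simple normal crossings divisor on $X$, over any of our base rings. Let $\D_{X}(\log)\subset\D_{X}$ be generated by $\cO_{X}$ and the vector fields logarithmic along $A+B$. Put
\begin{equation}\label{eq:MAB}
M(A,B)=\D_{X}\otimes_{\D_{X}(\log)}\cO(A),\qquad\Fil_{i}M(A,B)=(\Fil_{i}\D_{X})\cdot\cO(A).
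\end{equation}
In coordinates adapted to the divisor, this is the \'etale pullback of an external product. The factor is $E_{1}$ for a branch of $A$, $E_{0}$ for a branch of $B$, and $\cO$ for any other coordinate.

\begin{prop}\label{prop:snc}
Over $W$, the modules $M(A,B)$ carry Mazur maps which commute with the natural maps $M(A,B)\to M(A',B)$.
\end{prop}

\begin{proof}
On a point, $1\mapsto1\otimes1$ is a Mazur map on $W$. So Lemma \ref{lem:product} gives a Mazur map on each adapted chart, for the lift $F(x_{j})=x_{j}^{p}$. It is determined by its restriction to $\cO(A)$, which is the inclusion $\cO(A)\subset\cO(pA)=F^{*}\cO(A)$.

Let $F'$ come from another adapted chart. If $x_{j}$ defines a branch of the divisor, then $F'(x_{j})-F(x_{j})\in pF(x_{j})\cO$. Hence \eqref{eq:taylor} can be written using only logarithmic operators, and it carries $F'^{*}\cO(A)$ into $F^{*}\cO(A)$. The resulting endomorphism of $\cO(pA)$ is the identity away from the divisor, and thus everywhere. So the local maps glue. Their description on $\cO(A)$ also gives the compatibility.
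\end{proof}

\section{Operations on Gauges: Push-Forward}\label{sec:push}

\subsection{Closed Immersions}

\begin{prop}\label{prop:closed}
Let $\iota:X\to Z$ be a closed immersion of smooth $W$-schemes. A Mazur map $\psi$ on $M$ induces, functorially, a Mazur map on $\int_{\iota}M$.
\end{prop}

\begin{proof}
Let $c$ be the codimension. The right adjoint of $\int_{\iota}$ is $\iota^{\flat}=\cH^{-c}L\iota^{*}$, which in coordinates takes the sections killed by $t_{1},\dots,t_{c}$. (This is the tensor--Hom adjunction of \cite[\S1.5]{HTT}, which is valid over any base.) Let $E$ be the completion of $\int_{\iota}M$. The composite
\[
M\xrightarrow{p^{c}\psi}F^{*}\hM[1/p]\to F^{*}\iota^{\flat}E[1/p]\cong\iota^{\flat}F^{*}E[1/p]
\]
gives, by adjunction and continuity, a map $E\to F^{*}E[1/p]$.

\'Etale locally, $\iota$ is the zero section of $X\times\bA^{c}$, and $\int_{\iota}M=M\boxtimes\delta^{\boxtimes c}$. Take $F(t_{j})=t_{j}^{p}$. The isomorphism $F^{*}\iota^{\flat}\cong\iota^{\flat}F^{*}$ comes from the comparison of the Koszul complexes on the $t_{j}^{p}$ and on the $t_{j}$. In the top exterior degree, that comparison is multiplication by $(t_{1}\cdots t_{c})^{p-1}$. So our map agrees with $\psi\boxtimes\psi_{\delta}^{\boxtimes c}$ on the generators $M\otimes(\partial e)^{\otimes c}$, and Lemma \ref{lem:product} applies.
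\end{proof}

\subsection{Projections}

\begin{prop}\label{prop:proj}
Let $M$ be a filtered module on $P\times Y$, with support proper over $Y$, such that $\int_{\pi}M$ is admissible. A Mazur map $\psi$ on $M$ induces, functorially, a Mazur map on each cohomology sheaf of $\int_{\pi}M$.
\end{prop}

\begin{proof}
First let $Y$ be affine, with coordinates and a lift $F_{Y}$. Put
\[
K=\DR(\hM),\qquad L=\eta_{p}\DR(F^{*}\hM),\qquad H=\bH^{n}(\DR(M)),
\]
where $\bH$ is hypercohomology on $P\times Y$ or on its completion. The sheaves below are built by finite extensions from completed quasicoherent sheaves and from quasicoherent sheaves on the Frobenius twist of the special fibre. So they are acyclic on affines, and $\bH$ is computed by a \v{C}ech complex. By admissibility, $\bH^{n}(K)=\widehat{H}$ and $\bH^{n}(\Fil_{i}\overline{K})=\Fil_{i}\overline{H}\subset\overline{H}=\bH^{n}(\overline{K})$.

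\smallskip

\emph{Step 1: the map.} Pullback of forms by $F$ is a $\hD_{Y}^{(0)}$-linear chain map $F_{Y}^{*}K\to\DR(F^{*}\hM)$. It is divisible by $p^{q}$ in degree $q$, so it gives $\phi:F_{Y}^{*}K\to L$. The composite
\[
F_{Y}^{*}\overline{K}\xrightarrow{\phi}L/p\xrightarrow{\beta}\cH^{\cdot}(\DR(F^{*}\overline{M}))
\]
is the Cartier isomorphism \eqref{eq:cartier}; we use it to identify the outer complexes. By Lemma \ref{lem:eta}, $\phi$ is a quasi-isomorphism modulo $p$, inverse to $\beta$. The complexes $F_{Y}^{*}K$ and $L$ have complete torsion-free terms, so $\phi$ is itself a quasi-isomorphism. Define
\[
\psi_{H}:\widehat{H}=\bH^{n}(K)\xrightarrow{\psi}\bH^{n}(L)[1/p]\xrightarrow{\phi^{-1}}F_{Y}^{*}\widehat{H}[1/p].
\]
If we change $F_{Y}$, then \eqref{eq:taylor} involves only derivations along $Y$, and commutes with $\phi$. So the maps $\psi_{H}$ glue for general $Y$. They are clearly functorial.

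\smallskip

\emph{Step 2: the filtration.} Let $G^{i}=\psi^{-1}(p^{i}L)\subset K$. Its term of degree $q$ is
\[
\{\omega\in\Omega^{q}\otimes N^{i+q}\mid d\omega\in\Omega^{q+1}\otimes N^{i+q+1}\}.
\]
Thus $G=\bigoplus G^{i}v^{-i}$ is $\eta_{v}\DR(N)$, where $N=N(\psi)$. It is a complex of graded $\hD_{Y}^{(0,1)}$-modules, and $G^{i}=K$ for $i\ll0$. The maps $p^{-i}\psi:G^{i}\to L$ define $\lambda:G^{\infty}\to L$.

By (M1) and \eqref{eq:cartier},
\[
\cH^{q}(\DR(N^{i+q}/N^{i+q+1}))=\cH^{q}(\DR(F^{*}\Fil_{i+q}\overline{M}))=F_{Y}^{*}(\Omega^{q}\otimes\Fil_{i+q}\overline{M}).
\]
So Lemma \ref{lem:eta}, applied with $t=v$ and with $t=p$, gives a commutative square
\begin{equation}\label{eq:square}
\begin{CD}
G^{i}/G^{i+1} @>{\beta}>> F_{Y}^{*}\Fil_{i}\overline{K}\\
@V{\lambda}VV @VVV\\
L/p @>{\beta}>> F_{Y}^{*}\overline{K}
\end{CD}
\end{equation}
whose rows are quasi-isomorphisms and whose right side is the inclusion. Hence $\bH^{n}(G/v)^{i}\to\bH^{n}(L/p)$ is the inclusion of $F_{Y}^{*}\Fil_{i}\overline{H}$ in $F_{Y}^{*}\overline{H}$.

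\smallskip

\emph{Step 3: $\bH^{n}(G)$ is finitely generated.} Choose local coordinates on $P$. By Lemma \ref{lem:ring} and the relation $\partial_{j}^{p}=v\xi_{j}$, the ring $\hD^{(0,1)}/f$ on $P\times Y$ is finite over the central subring $\mathcal{Z}$ generated by $v$, the $\xi_{j}$, and the $p$th powers of functions. So $N/f$ is coherent over $\mathcal{Z}$, by (M2). Since $G^{i}\cap pK=pG^{i-1}$, the graded pieces of $G/f$ are subcomplexes of $\overline{K}$. Thus the terms of $G/f$ are quasicoherent $\mathcal{Z}$-submodules of the $\Omega^{q}\otimes N/f$, and its differential is $\mathcal{Z}$-linear. Its cohomology sheaves are therefore coherent over $\mathcal{Z}$.

Let $\partial$ be a coordinate derivation of $P$. Let $h$ be $\partial^{p-1}$ followed by contraction with $\partial$. Cartan's formula gives $dh+hd=\partial^{p}$. If $\omega\in G^{i}$ has degree $q$, then
\[
h\omega\in\Omega^{q-1}\otimes N^{i+q},\qquad dh\omega=\partial^{p}\omega-hd\omega\in\Omega^{q}\otimes N^{i+q+1}.
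\]
This says that $h(G^{i})\subset G^{i+1}$. So $hv^{-1}$ is a null-homotopy of $\xi=\partial^{p}v^{-1}$ on $G$.

It follows that the $\xi_{j}$ belonging to $P$ kill the cohomology sheaves of $G/f$. These sheaves are thus coherent on the Frobenius twist of $(P\times Y)_{k}$ times an affine space, whose coordinates are $v$ and the $\xi_{j}$ belonging to $Y$. The support of $M$ is proper over $Y$, so Grothendieck's finiteness theorem shows that $\bH^{n}(G/f)$ is finitely generated over $\hD_{Y}^{(0,1)}$. So is its submodule $\bH^{n}(G)/f$.

Lift finitely many homogeneous generators to $\bH^{n}(G)$, and let $Q$ be the quotient by the submodule they generate. Then $Q=fQ$. For $i\ll0$ we have $\bH^{n}(G)^{i}=\widehat{H}$. So $Q^{i}$ is finitely generated over $\hD_{Y}^{(0)}$, and $Q^{i}=fQ^{i-1}=fvQ^{i}=pQ^{i}$. Nakayama's lemma gives $Q^{i}=0$ for $i\ll0$, and then $Q^{i+1}=fQ^{i}$ gives $Q=0$.

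\smallskip

Now apply Lemma \ref{lem:key} to the \v{C}ech complexes of $G$ and $L$. Steps 1, 2 and 3 give a), b) and c), so $\bH^{n}(G)=N(\psi_{H})$ for every $n$. Step 3 is then (M2). Since $v$ is injective on every $\bH^{n}(G)$, we have $\bH^{n}(G)/v=\bH^{n}(G/v)$, and \eqref{eq:square} gives (M1).
\end{proof}

\section{Applications}\label{sec:app}

We use the following parts of Saito's theory \cite{Sa1,Sa2}.

1) Morphisms of mixed Hodge modules are strict. The filtered push-forward of a mixed Hodge module under a proper map is strict, and its cohomology underlies the Hodge-theoretic direct image \cite[2.14, 4.3]{Sa2}.

2) Over $\bC$, the filtered module \eqref{eq:MAB} underlies the Hodge module $M(A,B)$ of the introduction. Indeed, $E_{1}$ and $E_{0}$ underlie $j_{\star}\cO$ and $j_{!}\cO$ on the line, and these extensions commute with external products and \'etale pullback \cite[\S3]{Sa2}.

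3) If $\rho:\widetilde{X}\to X$ is a projective resolution of singularities, and an isomorphism over a dense open set $U$, then $\cH^{0}\rho_{*}\bQ^{H}[\dim X]$ is the direct sum of $\mathrm{IC}_{X}$ and a Hodge module supported outside $U$ \cite[\S5.3]{Sa1}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Factor each proper map into a closed immersion and a projection, and regard an image as the kernel of the map to the cokernel. Then $M_{\bC}$ is obtained from modules $M(A,B)$ in finitely many steps. Each step is a push-forward by a closed immersion, a cohomology sheaf of some $\int_{\pi}$, a kernel, or a cokernel.

Choose $R$, containing $1/2$, over which all the varieties, divisors and maps have models with the same properties. Starting from \eqref{eq:MAB}, perform the same steps over $R$. By 1), 2) and Lemma \ref{lem:spread}, we may localize $R$ at each step so that the complex which occurs is admissible. This produces $M_{R}$, and the whole construction commutes with every base change $R\to W(k)$.

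Over $W(k)$, Proposition \ref{prop:snc} provides compatible Mazur maps at the start. Propositions \ref{prop:closed}, \ref{prop:proj} and \ref{prop:ker} carry them through the steps. Lemma \ref{lem:gauge} then gives the gauge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We show that each of the groups in question is of geometric origin, using only projective varieties defined over the fraction field of $R$. The preceding proof then applies after localizing $R$, and we may take $\bigoplus_{n}H_{R}^{n}[-n]$ as the filtered complex. Over a point, $N^{\infty}$ is a finite $W(k)$-module, so it equals its completion.

\smallskip

\emph{Intersection cohomology.} Treating the components separately, we may suppose that $X$ is reduced and of pure dimension $d$. By blowing up the boundary, choose a projective closure $\overline{X}\subset\bP^{m}$ in which $\overline{X}\setminus X$ supports a Cartier divisor. Let $U\subset X$ be a smooth dense affine open set. Choose a projective resolution of $\overline{X}$ which is an isomorphism over $U$, and on which the preimage $A'$ of $\overline{X}\setminus U$ is a simple normal crossings divisor. Let $A\le A'$ be the preimage of $\overline{X}\setminus X$. Write $\varphi$ for the map from the resolution to $\bP^{m}$, and $\rho$ for the induced resolution of $X$.

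The inclusions $j:U\to X$ and $a:X\to\bP^{m}$ are affine and quasi-finite, so $j_{*}$ and $a_{*}$ are exact \cite[4.1.3]{BBD}. Hence the map
\[
\cH^{0}\int_{\varphi}M(A,0)\to\cH^{0}\int_{\varphi}M(A',0)
\]
is $a_{*}$ applied to $\cH^{0}\rho_{*}\bQ^{H}[d]\to j_{*}\bQ_{U}^{H}[d]$. By 3), its image is $a_{*}\mathrm{IC}_{X}$. Pushing forward from $\bP^{m}$ to a point gives the groups $IH^{n}(X_{\bC})$.

\smallskip

\emph{Ordinary and compactly supported cohomology.} Both are cases of the relative cohomology $H^{n}(X,X')$, with $X$ quasiprojective and $X'$ closed, because $H_{c}^{n}(X)=H^{n}(\overline{X},\overline{X}\setminus X)$. By Jouanolou's lemma \cite[1.5]{Jo}, some torsor under a vector bundle on $X$ is affine. Pulling back to it, we may suppose that $X$ is closed in $\bA^{m}$. Inside $\bA^{m+1}$ put
\[
S'=(X'\times\bA^{1})\cup(\bA^{m}\times\{1\}),\qquad S=(X\times\{0\})\cup S'.
\]
Both $S'$ and $\bA^{m+1}$ are contractible. Excision and the sequence of the triple give isomorphisms of mixed Hodge structures
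\[
H^{n}(X,X')\cong H^{n}(S,S')\cong H^{n+1}(\bA^{m+1},S).
\]
Choose a smooth projective $V$ and a map $V\to\bP^{m+1}$ which is an isomorphism over $\bA^{m+1}\setminus S$, such that the complement of this open set in $V$ is a simple normal crossings divisor. Write that divisor as $A+B$, where $A$ is the preimage of the hyperplane at infinity. By proper base change, the last group is $H^{n+1}(V\setminus A,B\setminus A)$. This is a cohomology group of the push-forward of $M(A,B)$ to a point.
\end{proof}

\begin{rem}
The maps $\psi$ were built from the Frobenius pullback of functions and forms, without reference to the Hodge filtration. For $H=H_{R}^{n}\otimes_{R}W(k)$, the map $\psi$ becomes bijective after inverting $p$; put $\Phi=\psi^{-1}$. Then (M1) says that $\{x\in F^{*}H\mid\Phi(x)\in p^{r}H\}$ reduces modulo $p$ to the Frobenius pullback of the $r$th step of the Hodge filtration. This is the form of Mazur's original statement. As in \cite{Ma}, it implies that the Newton polygon of $\Phi$ lies on or above the Hodge polygon.
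\end{rem}

\end{document}
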